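\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}^{N-1}}
\newcommand{\Co}{\mathbf{C}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Capillary energy between two convex sets]{The isoperimetric inequality for the capillary energy between two convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
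We consider a liquid drop in the complement of two convex sets at distance at least $d$, each with its own contact angle in $(0,\pi)$. We prove that, in every dimension and for every volume, the least possible capillary energy occurs between two parallel plates. We find the distance between the optimal plates and describe the equality cases. In particular, the relative isoperimetric profile outside two convex sets is bounded below by that of a slab of width $d$. This carries the inequalities of Choe--Ghomi--Ritor\'e and of Fusco--Julin--Morini--Pratelli from drops on one convex body to liquid bridges, whose optimal shapes need not be spherical. We also prove a sharp inequality for any number of sufficiently non-wetting convex obstacles.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Co_1,\dots,\Co_k\subset\R^N$, $N\geq2$, be pairwise disjoint closed convex sets with nonempty interior, and let $\Om$ be the complement of their union. Fix adhesion coefficients $\lambda_i=\cos\theta_i\in(-1,1)$. The capillary energy of a drop $E\subset\Om$ is
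\[
J(E):=P(E;\Om)-\sum_{i=1}^k\lambda_i\,\Ha(\pa^*E\cap\pa\Co_i).
\]
By a \emph{drop} we mean a set with finite perimeter in $\R^N$ and finite volume, and we identify drops that differ by a null set. We follow \cite{AFP,Maggi} for the reduced boundary $\pa^*E$, the outer normal $\nu_E$ and the perimeter $P(E;\cdot)$. When $k=1$ we write $J_{\lambda,\Co}$ for $J$.

For one obstacle it is now known that a flat support gives the least energy. Let $B$ be the open unit ball and let $B^\lambda:=\{\xi\in B:\xi_N>\lambda\}$. Then every drop of volume $v$ satisfies
\begin{equation}\label{one}
J_{\lambda,\Co}(E)\geq c_\lambda(v):=N|B^\lambda|^{\frac1N}v^{\frac{N-1}N},
\end{equation}
and $c_\lambda(v)$ is the energy of a spherical cap on a hyperplane. For $\lambda=0$ this is the relative isoperimetric inequality of Choe, Ghomi and Ritor\'e \cite{CGR}; see also \cite{FM,LWW}. Fusco, Julin and Morini \cite{FJM} proved \eqref{one} for all $\lambda$ outside convex cylinders and conjectured it for all convex sets. They later settled the conjecture with Pratelli \cite{FJMP}. Anisotropic and functional versions, and the existence of minimizers, are studied in \cite{Aniso,CQZ,ChenLan,NV}.

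Here we ask for the counterpart of \eqref{one} for two obstacles. This is the setting of a liquid bridge between two grains; see \cite{Finn} for the physical background. Two new features appear. The distance between the obstacles introduces a length, so the optimal bound is not a power of the volume. Moreover, already between parallel plates the optimal surfaces may be cylinders or unduloids \cite{Ath,Vogel,PR}. Bridges have also been studied between other specific supports, such as the faces of a wedge \cite{CFM}, but we know of no sharp bound for arbitrary convex ones.

To state the result, let $k=2$ and denote by $I_h(v)$ the infimum of $J$ among drops of volume $v$ in the slab $\{0<x_N<h\}$, that is, for $\Co_1=\{x_N\leq0\}$ and $\Co_2=\{x_N\geq h\}$. For $-1<\lambda<\mu<1$ consider the spherical zone
\[
Z_{\lambda,\mu}:=\{\xi\in B:\lambda<\xi_N<\mu\}.
\]
If $\lambda_1+\lambda_2<0$, the zone $Z_{\lambda_1,-\lambda_2}$ meets two parallel plates at the angles $\theta_1$ and $\theta_2$. Its dilate of volume $v$ has height
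\[
h_*(v):=-(\lambda_1+\lambda_2)\Big(\frac{v}{|Z_{\lambda_1,-\lambda_2}|}\Big)^{\frac1N}.
\]
If $\lambda_1+\lambda_2\geq0$ we set $h_*(v):=0$. Our main result reads as follows.

\begin{theorem}\label{thm1}
Let $\Co_1,\Co_2\subset\R^N$ be closed convex sets with nonempty interior such that $\dist(\Co_1,\Co_2)\geq d>0$, and let $\lambda_1,\lambda_2\in(-1,1)$. Every drop $E\subset\R^N\setminus(\Co_1\cup\Co_2)$ of volume $v>0$ satisfies
\begin{equation}\label{main}
J(E)\geq I_{\bar d}(v),\qquad\text{where }\ \bar d:=\max\{d,h_*(v)\}.
\end{equation}
In particular, $J(E)\geq I_d(v)$ for all volumes when $\lambda_1+\lambda_2\geq0$.

If equality holds and $h_*(v)\leq d$, then one of the following occurs:
\begin{itemize}
\item[(a)] for some $i$, $E$ is isometric to a dilate of $B^{\lambda_i}$ and its flat face lies in $\pa\Co_i$;
\item[(b)] $E$ lies in a slab of width $d$ separating $\Co_1$ from $\Co_2$ and minimizes the capillary energy of that slab for its volume. It wets both plates, and the two wetted regions lie in $\pa\Co_1$ and $\pa\Co_2$.
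\end{itemize}
If equality holds and $h_*(v)>d$, then
\begin{itemize}
\item[(c)] $E$ is a ball with two non-overlapping caps removed. Its flat faces lie in $\pa\Co_1$ and $\pa\Co_2$, and the contact angles are $\theta_1$ and $\theta_2$.
\end{itemize}
\end{theorem}

Two half-spaces at distance $\bar d$ are admissible obstacles. Hence $I_{\bar d}(v)$ is exactly the infimum of the energy over all pairs of convex sets at distance at least $d$. The obstacles may be unbounded and nonsmooth, and the inequality is strict unless one of them has a facet. For $\lambda_1+\lambda_2<0$ one cannot use the width $d$ at all volumes; see Remark~\ref{rm:width}.

To our knowledge the theorem is new even for $\lambda_1=\lambda_2=0$. In that case, for $3\leq N\leq8$, the isoperimetric sets of a slab are half-balls and cylinders \cite{PR}, and \eqref{main} gives
\[
P(E;\Om)\geq\min\Big\{N\Big(\frac{\omega_N}2\Big)^{\frac1N}v^{\frac{N-1}N},\ (N-1)(\omega_{N-1}d)^{\frac1{N-1}}v^{\frac{N-2}{N-1}}\Big\},
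\]
where $\omega_n$ is the volume of the unit ball of $\R^n$. In $\R^3$ this reads
\begin{equation}\label{three}
P(E;\Om)\geq\min\big\{(18\pi v^2)^{1/3},\ 2\sqrt{\pi dv}\,\big\}.
\end{equation}
For $N\geq10$ unduloids are optimal at some volumes \cite{PR}. Our proof uses no classification of the minimizers in a slab, so it covers these dimensions too.

The first step towards Theorem~\ref{thm1} works for any number of obstacles and does not involve their distances.

\begin{theorem}\label{thm2}
Let $\Co_1,\dots,\Co_k$ and $\lambda_1,\dots,\lambda_k$ be as at the beginning of this section, and assume that
\begin{equation}\label{kappa}
\kappa:=|B|-\sum_{i=1}^k|B\setminus B^{\lambda_i}|>0.
\end{equation}
Then every drop $E\subset\Om$ satisfies $J(E)\geq N\kappa^{\frac1N}|E|^{\frac{N-1}N}$.
\end{theorem}

The constant is optimal whenever there are unit vectors $n_i$ for which the caps $\{\xi\in\overline B:\xi\cdot n_i\leq\lambda_i\}$ are pairwise disjoint. Indeed, equality holds when these caps are the obstacles and the drop is the rest of the ball. For $k=2$ such vectors always exist under \eqref{kappa}.

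Both theorems use the results of \cite{FJMP} as an input, and we do not give a new proof of \eqref{one}. We do not treat intersecting obstacles. The comparison with the slab fails for four obstacles, see Remark~\ref{rm:four}, and we do not know whether it holds for three.

\subsection{Overview of the proof}

Theorem~\ref{thm2} is proved by Cabr\'e's ABP method \cite{Cabre}, in the version devised for capillarity in \cite{FJM,FJMP}. One solves a Neumann problem and measures the set of slopes $\xi\in B$ whose supporting hyperplane touches the graph of the solution at an interior point. By the geometric estimate of \cite{FJMP}, the obstacle $\Co_i$ removes a set of slopes of measure at most $|B\setminus B^{\lambda_i}|$. That estimate involves only the values of the solution on $\pa\Co_i$, so the losses caused by different obstacles can be added.

For two obstacles with $\lambda_1+\lambda_2\geq0$ we have $\kappa\leq0$, and this count gives nothing. We therefore apply it to other pairs. Choose coordinates in which the slab $\{0<x_N<d\}$ separates $\Co_1$ from $\Co_2$. It cuts the drop into three parts, and to the middle one we apply Schwarz symmetrization. The lower part lies outside $\Co_1$ and outside a half-space, to which we may assign \emph{any} coefficient $-\mu$ with $\mu\in(\lambda_1,1)$. For a suitable $\mu$, Theorem~\ref{thm2} shows that the lower part has at least the energy of a spherical zone which rests on a flat plate and has the same volume and the same upper cross-sectional area. The upper part is treated in the same way. The three new pieces fit together and form a bridge between parallel plates at some distance $h\geq d$.

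It remains to bring these plates closer without increasing the energy. For this we write the cross-sectional area as a function $b(m)$ of the volume $m$ lying below the section. The energy is then a strictly convex functional of $b$, in the spirit of displacement convexity \cite{McCann}, and the height is $\int dm/b$. If $\lambda_1+\lambda_2\geq0$, adding a positive constant to $b$ lowers both the energy and the height. If $\lambda_1+\lambda_2<0$, we interpolate linearly between $b$ and the corresponding function of a spherical zone.

\section{The ABP approach for several obstacles}

In this section we recall what we need about a single obstacle and then prove Theorem~\ref{thm2}.

\subsection{Subdifferentials on a single obstacle}

Let $\Co$ be a closed convex set of class $C^1$ with nonempty interior and outer normal $\nu_\Co$. Let $K\subset\pa\Co$ be compact and nonempty, and let $w:K\to\R$ be continuous. Following \cite{FJM,FJMP}, we denote by $\mathcal B^\lambda_w$ the set of $\xi\in B$ for which there is $x\in K$ with
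\begin{equation}\label{sub}
\xi\cdot\nu_\Co(x)>\lambda\qquad\text{and}\qquad w(y)-\xi\cdot y\geq w(x)-\xi\cdot x\quad\text{for all }y\in K.
\end{equation}
The next statement collects \cite[Theorems 3.1 and 1.1]{FJMP}.

\begin{theorem}[Fusco--Julin--Morini--Pratelli]\label{th:FJMP}
Let $\lambda\in(-1,1)$.
\begin{itemize}
\item[(i)] For $\Co$, $K$ and $w$ as above, $|\mathcal B^\lambda_w|\geq|B^\lambda|$.
\item[(ii)] Inequality \eqref{one} holds for every closed convex set $\Co$ with nonempty interior and every drop $E\subset\R^N\setminus\Co$ of volume $v>0$. Equality holds if and only if $E$ is isometric to a dilate of $B^\lambda$ and its flat face lies in $\pa\Co$.
\end{itemize}
\end{theorem}

\subsection{The Neumann problem and the isoperimetric inequality}

We work with functions in place of sets and use the weighted Neumann problem of Brendle \cite{Brendle}. In this way the domain has no corners and the solution is classical.

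\begin{proposition}\label{pr:ABP}
Let $\Co_1,\dots,\Co_k$ be pairwise disjoint compact convex sets with nonempty interior and $C^\infty$ boundary, and assume \eqref{kappa}. For every nonnegative $f\in C^\infty_c(\R^N)$,
\begin{equation}\label{funct}
\int_\Om|\nabla f|\,dx-\sum_{i=1}^k\lambda_i\int_{\pa\Co_i}f\,d\Ha\geq N\kappa^{\frac1N}\Big(\int_\Om f^{\frac N{N-1}}dx\Big)^{\frac{N-1}N}.
\end{equation}
\end{proposition}

\begin{proof}
Let $B_\rho$ be an open ball containing the obstacles and the support of $f$. Then $D:=B_\rho\cap\Om$ is a smooth bounded connected open set. For $\e>0$ put $g:=f+\e$ and define $c\in\R$ by
\[
c\int_Dg^{\frac N{N-1}}dx=\int_D|\nabla g|\,dx+\int_{\pa B_\rho}g\,d\Ha-\sum_{i=1}^k\lambda_i\int_{\pa\Co_i}g\,d\Ha.
\]
This is the compatibility condition for the problem
\[
\begin{cases}
\operatorname{div}(g\nabla u)=c\,g^{\frac N{N-1}}-|\nabla g|&\text{in }D,\\
\pa_\nu u=1&\text{on }\pa B_\rho,\\
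\pa_\nu u=-\lambda_i&\text{on }\pa\Co_i,
\end{cases}
\]
where $\nu$ is the outer normal to $D$. The right-hand side of the equation is Lipschitz, so there is a solution $u\in C^2(\overline D)$. Let $u_i$ be its restriction to $\pa\Co_i$ and set $\mathcal G:=\bigcap_i\mathcal B^{\lambda_i}_{u_i}$. By Theorem~\ref{th:FJMP}(i),
\begin{equation}\label{good}
|\mathcal G|\geq|B|-\sum_{i=1}^k|B\setminus\mathcal B^{\lambda_i}_{u_i}|\geq\kappa.
\end{equation}

Fix $\xi\in\mathcal G$. We claim that the minimum of $u(x)-\xi\cdot x$ over $\overline D$ is not attained on $\pa D$. At a boundary minimum point we would have $\pa_\nu u\leq\xi\cdot\nu$. On $\pa B_\rho$ this contradicts $|\xi|<1$. If the minimum were attained on $\pa\Co_i$, it would also be attained at the point $x\in\pa\Co_i$ provided by \eqref{sub}. There $\nu=-\nu_{\Co_i}$, so $\xi\cdot\nu_{\Co_i}(x)\leq\lambda_i$, against \eqref{sub}. This proves the claim. Consequently
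\[
\mathcal G\subset\nabla u(D^+),\qquad D^+:=\{x\in D:|\nabla u(x)|<1,\ \nabla^2u(x)\geq0\}.
\]

On $D^+$ the equation gives
\[
0\leq g\Delta u=c\,g^{\frac N{N-1}}-|\nabla g|-\nabla g\cdot\nabla u\leq c\,g^{\frac N{N-1}}.
\]
Since $D^+$ is nonempty, $c\geq0$. By \eqref{good}, the area formula and the arithmetic-geometric mean inequality,
\[
\kappa\leq\int_{D^+}\det\nabla^2u\,dx\leq\int_{D^+}\Big(\frac{\Delta u}N\Big)^Ndx\leq\Big(\frac cN\Big)^N\int_Dg^{\frac N{N-1}}dx.
\]
We insert the value of $c$ and let $\e\to0$ to obtain \eqref{funct}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm2}}]
The theorem follows from Proposition~\ref{pr:ABP} by approximation. The details are in Lemma~\ref{appro} in the Appendix.
\end{proof}

\section{The isoperimetric inequality between two convex sets}

From now on $k=2$. We first study bridges of revolution between parallel plates, and then associate one of them with an arbitrary drop.

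\subsection{Moving parallel plates}

Let $\sigma_N:=(N-1)\omega_{N-1}^{1/(N-1)}$, so that $p(a):=\sigma_Na^{\frac{N-2}{N-1}}$ is the perimeter of a ball of measure $a>0$ in $\R^{N-1}$. If $w$ is integrable and $a$ has bounded variation on an interval, the vector measure $(w\,dt,Da)$ has total variation
\[
|(w\,dt,Da)|(A)=\int_A\sqrt{w^2+(a')^2}\,dt+|D^sa|(A).
\]
Here $a'\,dt$ and $D^sa$ are the absolutely continuous and singular parts of $Da$.

\begin{definition}
A \emph{profile} is a function $a\in BV(t_1,t_2)$ on a bounded interval with $\essinf a>0$. Its \emph{height} is $t_2-t_1$, its \emph{volume} is $\int_{t_1}^{t_2}a\,dt$, and its \emph{energy} is
\[
F(a):=|(p(a)\,dt,Da)|\big((t_1,t_2)\big)-\lambda_1a(t_1+)-\lambda_2a(t_2-).
\]
\end{definition}

\begin{lemma}\label{lm:profile}
A profile $a$ of height $h$ and volume $v$ satisfies $F(a)\geq I_h(v)$.
\end{lemma}

\begin{proof}
We may assume that $a$ is defined on $(0,h)$. If $a$ is smooth on $[0,h]$, write $a=\omega_{N-1}r^{N-1}$. Then $a'=p(a)r'$, so $F(a)$ is the capillary energy of the solid $\{|x'|<r(x_N),\ 0<x_N<h\}$ in the slab, where $x=(x',x_N)$.

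In general, extend $a$ to an even $2h$-periodic function and set $a_\e:=a*\varrho_\e$, with $\varrho_\e$ a standard even mollifier. Then $a_\e$ is a smooth profile of volume $v$ on $(0,h)$, and its endpoint values tend to $a(0+)$ and $a(h-)$. The measure $|(p(a)\,dt,Da)|$ is even and periodic and has no atoms at $0$ and $h$. Hence Jensen's inequality gives
\[
\int_0^h\sqrt{(p(a)*\varrho_\e)^2+(a_\e')^2}\,dt\leq|(p(a)\,dt,Da)|\big((0,h)\big).
\]
Both $p(a)*\varrho_\e$ and $p(a_\e)$ converge to $p(a)$ in $L^1(0,h)$. Thus $I_h(v)\leq\limsup_{\e\to0}F(a_\e)\leq F(a)$.
\end{proof}

Let $A(s):=\omega_{N-1}(1-s^2)^{\frac{N-1}2}$ be the area of the section of $B$ at height $s$, and let $L_{\lambda,\mu}$ be the area of the spherical part of $\pa Z_{\lambda,\mu}$. The divergence theorem for the position field yields
\begin{equation}\label{zone}
L_{\lambda,\mu}-\lambda A(\lambda)+\mu A(\mu)=N|Z_{\lambda,\mu}|.
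\end{equation}
Suppose that $\lambda_1+\lambda_2<0$. Let $a_*$ be the profile given by the areas of the horizontal sections of the dilate of $Z_{\lambda_1,-\lambda_2}$ of volume $v$. Its height is $h_*(v)$. Since in this case $\kappa=|Z_{\lambda_1,-\lambda_2}|$, it follows from \eqref{zone} and Theorem~\ref{thm2} that
\begin{equation}\label{star}
F(a_*)=I_{h_*(v)}(v)=N|Z_{\lambda_1,-\lambda_2}|^{\frac1N}v^{\frac{N-1}N}\leq I_h(v)\qquad\text{for all }h>0.
\end{equation}

\begin{lemma}\label{lm:short}
Let $v>0$.
\begin{itemize}
\item[(i)] If $\lambda_1+\lambda_2<0$, then $a_*$ is, up to translation, the only minimizer of $F$ among profiles of volume $v$ and arbitrary height.
\item[(ii)] If $d>0$ and $d\geq h_*(v)$, then every profile $a$ of volume $v$ and height $h>d$ satisfies $F(a)>I_d(v)$.
\item[(iii)] If $d>0$ and $d\geq h_*(v)$, then $I_d(v)\leq\min\{c_{\lambda_1}(v),c_{\lambda_2}(v)\}$.
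\end{itemize}
\end{lemma}

\begin{proof}
Let $a$ be a profile of volume $v$ on $(0,h)$. The function $m(t):=\int_0^ta$ is a bi-Lipschitz map from $(0,h)$ onto $(0,v)$. Hence $b:=a\circ m^{-1}$ belongs to the convex set
\[
\mathcal X:=\{b\in BV(0,v):\essinf b>0\}.
\]
Conversely, each $b\in\mathcal X$ arises from exactly one profile whose interval starts at $0$, through $t(m)=\int_0^m1/b$. The map $m$ pushes $Da$ forward to $Db$, and $p(a)\,dt$ to $q(b)\,dm$, where $q(b):=p(b)/b=\sigma_Nb^{-1/(N-1)}$. Therefore
\[
h=H(b):=\int_0^v\frac{dm}{b}
\]
and
\[
F(a)=G(b):=\int_0^v\sqrt{q(b)^2+(b')^2}\,dm+|D^sb|\big((0,v)\big)-\lambda_1b(0+)-\lambda_2b(v-).
\]

The function $q$ is positive, strictly decreasing and strictly convex. For $b_0,b_1\in\mathcal X$, $s\in(0,1)$ and $b_s:=(1-s)b_0+sb_1$, we thus have almost everywhere
\begin{align*}
\sqrt{q(b_s)^2+(b_s')^2}&\leq\sqrt{\big((1-s)q(b_0)+sq(b_1)\big)^2+(b_s')^2}\\
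&\leq(1-s)\sqrt{q(b_0)^2+(b_0')^2}+s\sqrt{q(b_1)^2+(b_1')^2}.
\end{align*}
The first inequality is strict wherever $b_0\neq b_1$. The remaining terms of $G$ are convex, so $G$ is strictly convex on $\mathcal X$.

\smallskip
(i) By Lemma~\ref{lm:profile} and \eqref{star}, the function $b_*\in\mathcal X$ corresponding to $a_*$ minimizes $G$. By strict convexity it is the only minimizer.

\smallskip
(ii) By Lemma~\ref{lm:profile} it suffices to find $\hat b\in\mathcal X$ with $H(\hat b)=d$ and $G(\hat b)<G(b)$.

If $\lambda_1+\lambda_2\geq0$, consider $b+s$ for $s>0$. The derivative does not change, $q$ decreases strictly, and the boundary terms change by $-(\lambda_1+\lambda_2)s\leq0$. Thus $G(b+s)<G(b)$. As $s$ goes from $0$ to $\infty$, $H(b+s)$ decreases continuously from $h$ to $0$, so it takes the value $d$.

If $\lambda_1+\lambda_2<0$, consider $b_s:=(1-s)b+sb_*$. Since $H(b)=h>d\geq H(b_*)$, we have $b\neq b_*$, and $H(b_s)=d$ for some $s\in(0,1]$. By convexity and (i), $G(b_s)\leq(1-s)G(b)+sG(b_*)<G(b)$.

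\smallskip
(iii) By symmetry it is enough to show that $I_d(v)\leq c_{\lambda_1}(v)$. If the dilate of $B^{\lambda_1}$ of volume $v$ has height at most $d$, it is a competitor in the slab. Otherwise, let $a_\mu$ be the profile of the dilate of $Z_{\lambda_1,\mu}$ of volume $v$. For $\mu$ close to $1$ its height exceeds $d$, so $F(a_\mu)>I_d(v)$ by (ii). Finally, $F(a_\mu)\to c_{\lambda_1}(v)$ as $\mu\to1$, by \eqref{zone}.
\end{proof}

\subsection{Replacing a convex obstacle by a plate}

Let $\Co_1$, $\Co_2$ and $E$ be as in Theorem~\ref{thm1}. The convex set $\Co_2-\Co_1$ does not meet the open ball $B_d$, so a hyperplane separates these two sets. After a rigid motion we may therefore assume that
\[
\Co_1\subset\{x_N\leq0\},\qquad\Co_2\subset\{x_N\geq d\}.
\]
Let $E_t:=\{x'\in\R^{N-1}:(x',t)\in E\}$ and $a(t):=\Ha(E_t)$. We recall some standard facts on slicing; see \cite[Chapters 18 and 19]{Maggi}. Writing $\nu_E=(\nu',\nu_N)$, we have $a\in BV(\R)$ and, for every Borel set $T\subset\R$,
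\begin{equation}\label{slices}
\int_TP(E_t)\,dt=\int_{\pa^*E\cap\{x_N\in T\}}|\nu'|\,d\Ha,\qquad Da(T)=-\int_{\pa^*E\cap\{x_N\in T\}}\nu_N\,d\Ha.
\end{equation}
Since $(|\nu'|,-\nu_N)$ is a unit vector, it follows that
\begin{equation}\label{schwarz}
P(E;\{x_N\in T\})\geq|(P(E_t)\,dt,Da)|(T).
\end{equation}
Almost every level $t$ is \emph{regular}, by which we mean that $a(t-)=a(t)=a(t+)$ and that, up to $\Ha$-null sets, $\pa^*E$ misses $\{x_N=t\}$ and
\[
\pa^*\big(E\cap\{x_N\lessgtr t\}\big)=\big(\pa^*E\cap\{x_N\lessgtr t\}\big)\cup\big(E_t\times\{t\}\big).
\]

We split the energy as
\begin{equation}\label{split}
J(E)=J^-+P(E;\{0<x_N<d\})+J^+,
\end{equation}
where
\begin{align*}
J^-&:=P(E;\Om\cap\{x_N\leq0\})-\lambda_1\Ha(\pa^*E\cap\pa\Co_1),\\
J^+&:=P(E;\Om\cap\{x_N\geq d\})-\lambda_2\Ha(\pa^*E\cap\pa\Co_2).
\end{align*}
We also set $v^-:=|E\cap\{x_N<0\}|$ and $v^+:=|E\cap\{x_N>d\}|$.

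\begin{lemma}\label{lm:zone}
Assume that $a(0+)>0$. If $v^-=0$, then $J^-\geq-\lambda_1a(0+)$. If $v^->0$, there are $R>0$ and $\mu\in(\lambda_1,1)$ such that
\begin{equation}\label{match}
R^N|Z_{\lambda_1,\mu}|=v^-,\qquad R^{N-1}A(\mu)=a(0+)
\end{equation}
and
\begin{equation}\label{cheaper}
J^-\geq R^{N-1}\big(L_{\lambda_1,\mu}-\lambda_1A(\lambda_1)\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\mu\in(\lambda_1,1)$ and a regular level $t\in(0,d)$. We apply Theorem~\ref{thm2} to the drop $E\cap\{x_N<t\}$ and to the disjoint obstacles $\Co_1$ and $\{x_N\geq t\}$, with coefficients $\lambda_1$ and $-\mu$. Here $\kappa=|B^{\lambda_1}|-|B^\mu|=|Z_{\lambda_1,\mu}|$, so
\[
P(E;\Om\cap\{x_N<t\})-\lambda_1\Ha(\pa^*E\cap\pa\Co_1)+\mu a(t)\geq N|Z_{\lambda_1,\mu}|^{\frac1N}|E\cap\{x_N<t\}|^{\frac{N-1}N}.
\]
Letting $t\downarrow0$ we get
\begin{equation}\label{family}
J^-+\mu\,a(0+)\geq N|Z_{\lambda_1,\mu}|^{\frac1N}(v^-)^{\frac{N-1}N}\qquad\text{for all }\mu\in(\lambda_1,1).
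\end{equation}
If $v^-=0$, we conclude by letting $\mu\downarrow\lambda_1$.

Assume that $v^->0$. The function $\mu\mapsto A(\mu)^N/|Z_{\lambda_1,\mu}|^{N-1}$ is continuous on $(\lambda_1,1)$. It tends to $+\infty$ at the left endpoint and to $0$ at the right one. Hence it takes the value $a(0+)^N/(v^-)^{N-1}$, and for such a $\mu$ there is $R$ satisfying \eqref{match}. With this choice \eqref{family} becomes
\[
J^-\geq R^{N-1}\big(N|Z_{\lambda_1,\mu}|-\mu A(\mu)\big),
\]
which is \eqref{cheaper} by \eqref{zone}.
\end{proof}

By reflection, the same statement holds with $J^+$, $v^+$, $a(d-)$ and $\lambda_2$ in place of $J^-$, $v^-$, $a(0+)$ and $\lambda_1$.

\subsection{Proof of the main result}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm1}}]
We keep the notation of the previous subsection and distinguish two cases, according to whether or not the drop bridges the slab.

\medskip\noindent
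\textbf{Case 1.} Assume that $\essinf_{(0,d)}a=0$.

Choose regular levels $t_j\in(0,d)$ with $a(t_j)\to0$ and $t_j\to t_0\in[0,d]$. Cutting $E$ at height $t_j$ gives
\[
J(E)+2a(t_j)=J_{\lambda_1,\Co_1}(E\cap\{x_N<t_j\})+J_{\lambda_2,\Co_2}(E\cap\{x_N>t_j\}).
\]
Set $v_1:=|E\cap\{x_N<t_0\}|$ and $v_2:=v-v_1$. We apply \eqref{one} to both terms and let $j\to\infty$. Using also the concavity of $s\mapsto s^{(N-1)/N}$ and Lemma~\ref{lm:short}(iii), we obtain
\begin{equation}\label{chain1}
J(E)\geq c_{\lambda_1}(v_1)+c_{\lambda_2}(v_2)\geq\min\{c_{\lambda_1}(v),c_{\lambda_2}(v)\}\geq I_{\bar d}(v).
\end{equation}
This proves \eqref{main}.

If $h_*(v)>d$, the last inequality in \eqref{chain1} is strict by \eqref{star}, because $|Z_{\lambda_1,-\lambda_2}|<|B^{\lambda_i}|$ for $i=1,2$. So assume that $h_*(v)\leq d$ and that equality holds throughout. By strict concavity one of $v_1,v_2$ vanishes, say $v_2=0$. Then $E\subset\{x_N<t_0\}$ and $a(d-)=0$. The latter is clear if $t_0<d$, and it follows from $a(t_j)\to0$ if $t_0=d$. Since $\nu_E=e_N$ on $\pa^*E\cap\{x_N=d\}$, \eqref{slices} gives
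\[
\Ha(\pa^*E\cap\Co_2)\leq-Da(\{d\})=a(d-)=0.
\]
Thus $J_{\lambda_1,\Co_1}(E)=J(E)=c_{\lambda_1}(v)$, and Theorem~\ref{th:FJMP}(ii) yields (a).

\medskip\noindent
\textbf{Case 2.} Assume that $\essinf_{(0,d)}a>0$.

By \eqref{schwarz} and the isoperimetric inequality $P(E_t)\geq p(a(t))$ in $\R^{N-1}$,
\begin{equation}\label{middle}
P(E;\{x_N\in T\})\geq|(P(E_t)\,dt,Da)|(T)\geq|(p(a)\,dt,Da)|(T)
\end{equation}
for every Borel set $T\subset(0,d)$.

We extend the restriction of $a$ to $(0,d)$ to a profile $\tilde a$ on an interval $(-h^-,d+h^+)$. If $v^-=0$, we set $h^-:=0$. Otherwise we take the zone $RZ_{\lambda_1,\mu}$ of Lemma~\ref{lm:zone} and translate it so that its upper face lies in $\{x_N=0\}$. We let $h^->0$ be its height and define $\tilde a$ on $(-h^-,0)$ as the area of its horizontal sections. We define $h^+$, and $\tilde a$ on $(d,d+h^+)$, symmetrically.

By \eqref{match}, $\tilde a$ is a profile of volume $v$ and height $h:=d+h^-+h^+\geq d$, with no jumps at the levels where a zone is attached. Adding Lemma~\ref{lm:zone}, its reflected version and \eqref{middle} with $T=(0,d)$, we deduce from \eqref{split} that
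\begin{equation}\label{chain2}
J(E)\geq F(\tilde a).
\end{equation}

\smallskip
Suppose first that $h_*(v)\leq d$. If $h>d$, then $F(\tilde a)>I_d(v)$ by Lemma~\ref{lm:short}(ii). If $h=d$, then $F(\tilde a)\geq I_d(v)$ by Lemma~\ref{lm:profile}. This proves \eqref{main}.

Equality forces $h=d$, that is, $v^-=v^+=0$. Then $E$ lies in the slab $S:=\{0<x_N<d\}$, and it wets both plates because $a(0+)$ and $a(d-)$ are positive. Denote the plates by $\Pi_1,\Pi_2$ and the capillary energy of the slab by $J_S$. We have
\[
I_d(v)=J(E)=J_S(E)+\sum_{i=1}^2(1+\lambda_i)\,\Ha\big((\pa^*E\cap\Pi_i)\setminus\Co_i\big).
\]
Since $J_S(E)\geq I_d(v)$ and $1+\lambda_i>0$, we obtain (b).

\smallskip
Suppose now that $h_*(v)>d$. Then \eqref{chain2}, Lemma~\ref{lm:short}(i) and \eqref{star} give
\[
J(E)\geq F(\tilde a)\geq F(a_*)=I_{\bar d}(v).
\]
Assume that equality holds. By Lemma~\ref{lm:short}(i), $\tilde a$ is a translate of $a_*$. So there are $r>0$ and $z_N\in\R$ such that
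\[
\tilde a(t)=r^{N-1}A\Big(\frac{t-z_N}r\Big)\qquad\text{on }(-h^-,d+h^+)=(z_N+\lambda_1r,\,z_N-\lambda_2r).
\]
Moreover, the three inequalities added to obtain \eqref{chain2} are equalities. Since \eqref{middle} is an inequality between finite measures, it is an equality for every Borel set $T\subset(0,d)$. In particular $P(E_t)=p(a(t))$, so $E_t$ is a ball, for almost every $t\in(0,d)$.

Fix a regular level $t$ with this property, let $z'$ be the center of $E_t$, and put $z:=(z',z_N)$. The section of $B_r(z)$ at height $t$ is then $E_t$. Consider the drop
\[
E':=\big(E\cap\{x_N<t\}\big)\cup\big(B_r(z)\cap\{x_N>t\}\big)\subset\R^N\setminus\Co_1,
\]
and compare it with the cap $B_r(z)\cap\{x_N>z_N+\lambda_1r\}$ resting on a plate. Above the level $t$ the two sets coincide, and neither has perimeter on $\{x_N=t\}$. Below that level they have the same volume by the construction of $\tilde a$, and the same energy by the equalities in Lemma~\ref{lm:zone} and in \eqref{middle} with $T=(0,t)$. Hence $J_{\lambda_1,\Co_1}(E')=c_{\lambda_1}(|E'|)$ and $|E'|=r^N|B^{\lambda_1}|$.

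By Theorem~\ref{th:FJMP}(ii), $E'$ is isometric to $rB^{\lambda_1}$ and its flat face lies in $\pa\Co_1$. Its boundary contains a relatively open subset of $\pa B_r(z)$. Therefore $E'=B_r(z)\setminus D_1$ for a cap $D_1\subset\{x_N\leq t\}$. In the same way,
\[
\big(E\cap\{x_N>t\}\big)\cup\big(B_r(z)\cap\{x_N<t\}\big)=B_r(z)\setminus D_2
\]
for a cap $D_2\subset\{x_N\geq t\}$, and this set is isometric to $rB^{\lambda_2}$ and has its flat face in $\pa\Co_2$. Thus $E=B_r(z)\setminus(D_1\cup D_2)$, which is (c).
\end{proof}

\begin{remark}\label{rm:width}
Let $\lambda_1+\lambda_2<0$. The field $\big(\lambda_1-(\lambda_1+\lambda_2)x_N/d\big)e_N$ has length at most one in the slab of width $d$, and the divergence theorem gives $I_d(v)\geq|\lambda_1+\lambda_2|\,v/d$. On the other hand, outside two bounded obstacles a free ball has energy $N\omega_N^{1/N}v^{(N-1)/N}$. So $\bar d$ cannot be replaced by $d$ in \eqref{main} for large $v$.
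\end{remark}

\begin{remark}\label{rm:four}
Inequality \eqref{three} fails for four convex obstacles at mutual distances at least $d$. Let $E\subset\R^3$ be an open regular tetrahedron with edge length $\ell\gg d$ and outer normals $n_i$. Let $Q_i$ be the set of points of the $i$-th face at distance at least $d$ from its edges, and put $\Co_i:=Q_i+[0,\infty)n_i$. The dihedral angles of $E$ exceed $\pi/3$, so $\dist(Q_i,Q_j)\geq d$ for $i\neq j$. The nearest-point projection onto $\overline E$ is $1$-Lipschitz and maps $\Co_i$ to $Q_i$, so also $\dist(\Co_i,\Co_j)\geq d$. However, $P(E;\Om)\leq12d\ell$, while the right-hand side of \eqref{three} grows like $\ell^{3/2}$.
\end{remark}

\section{Appendix}

\begin{lemma}\label{appro}
Proposition~\ref{pr:ABP} implies Theorem~\ref{thm2}.
\end{lemma}

\begin{proof}
Assume first that the obstacles are compact, and approximate each $\Co_i$ in the Hausdorff distance by smooth convex bodies $\Co_i^j$. For large $j$ these are pairwise disjoint. Their characteristic functions converge almost everywhere, and the restriction of $\Ha$ to $\pa\Co_i^j$ converges weakly to the restriction of $\Ha$ to $\pa\Co_i$; see \cite[Sections 3.4 and 4.2]{Schneider}. For fixed $f$ we may thus pass to the limit in \eqref{funct}, which therefore holds without the smoothness assumption.

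Suppose in addition that $E$ is bounded. Choose a ball $B_\rho$ containing $\overline E$ and the obstacles. Then $D:=B_\rho\cap\Om$ is a bounded Lipschitz domain. By \cite[Proposition 3.21]{AFP}, the restriction of $\chi_E$ to $D$ has an extension $w\in BV(\R^N)$ with $|Dw|(\pa D)=0$. After truncating $w$ and multiplying it by a cut-off function, we may assume that $0\leq w\leq1$ and that $w$ has compact support in $B_\rho$. The mollifications $f_\e:=w*\varrho_\e$ satisfy
\[
f_\e\to\chi_E\ \text{ in }L^{\frac N{N-1}}(\Om),\qquad\int_\Om|\nabla f_\e|\,dx\to|Dw|(D)=P(E;\Om).
\]
The trace operator is continuous under strict convergence \cite[Theorem 3.88]{AFP}. Hence $\int_{\pa\Co_i}f_\e\,d\Ha\to\Ha(\pa^*E\cap\pa\Co_i)$ for every $i$. Passing to the limit in \eqref{funct} proves Theorem~\ref{thm2} in this case.

Finally, let the obstacles and the drop be arbitrary. For almost every $r>0$,
\[
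J(E\cap B_r)=P(E;\Om\cap B_r)-\sum_{i=1}^k\lambda_i\Ha(\pa^*E\cap\pa\Co_i\cap B_r)+\Ha(E\cap\pa B_r).
\]
Since $|E|<\infty$, the last term tends to zero along a sequence of such radii $r_j\to\infty$, and then $J(E\cap B_{r_j})\to J(E)$. The energy of $E\cap B_{r_j}$ does not change if each $\Co_i$ is replaced by the compact convex set $\Co_i\cap\overline B_{r_j+1}$, which has nonempty interior for large $j$. The previous case applies to $E\cap B_{r_j}$, and we conclude by letting $j\to\infty$.
\end{proof}

\end{document}
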